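\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,algorithm,algorithmic,cite}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textbf{(#1):}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\newcommand{\CVaR}{\textup{CVaR}_{1-\alpha}}

\begin{document}

\title{Closed-Loop Guarantees for Data-Enabled Control from Prediction Error Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider infinite-horizon constrained control of an unknown stochastic linear time-invariant system when all that is known about a predictor is its root-mean-square error $\delta$ under white excitation, that is, its $\Htwo$ error. This is what a validation experiment measures, but an arbitrarily small $\delta$ can conceal a mode that destabilizes the loop. We prove that it is nevertheless enough. We construct a causal nonlinear filter that can be placed after any finite-gain nominal controller whose output is broadband. It keeps the true closed-loop trajectory within root-mean-square distance $O(\delta\sqrt{\log(1/\delta)})$ of the nominal one, over every horizon and under hard input bounds. No bound on the order, decay rate or gain of the system is used, and there is no small-gain condition. The rate is optimal among all causal controllers up to a factor $\log\log(1/\delta)$. Nonlinearity is necessary: in a scalar example, every linear time-varying controller that attenuates the disturbance has a worst-case response that is exponential in the square root of the horizon. As an application, a convex distributionally robust program built from data yields time-averaged chance constraints that hold in closed loop on the true system.
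\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ata-driven} control rests on the expectation that a predictor which reproduces the recorded behaviour of a system is good enough to control it. For the usual controllers this expectation is false. An experiment with white excitation measures the $\Htwo$ norm of the model error, whereas robust stability of a linear loop is governed by its $\Hinf$ norm. A lightly damped mode can have a negligible $\Htwo$ norm and a very large $\Hinf$ norm, so that it is invisible in the data and is amplified by feedback. Closed-loop guarantees therefore rely on prior knowledge that excludes such modes, such as the order of the system or a rate of decay.

The distributionally robust data-enabled predictive control (DeePC) method of Coulson, Lygeros and D\"orfler~\cite{CLD} illustrates the difficulty. It certifies a cost and a chance constraint over a finite horizon and interprets its ambiguity set as a family of systems that explain the data. It leaves closed-loop guarantees open.

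In this work we show that prediction error does certify the closed loop, if the controller is modified. The model error is small on white noise, so we prevent the applied input from becoming more exciting than white noise at any frequency. The difficulty is to do so causally, without spoiling the control action, while the unknown error feeds back into the loop. Four lines of literature are relevant.

\emph{Behavioural Framework for Control:}
DeePC builds on the fundamental lemma~\cite{WRMD}. Practical closed-loop stability is proved in~\cite{BKMA} for small bounded noise and a known bound on the order, and the stochastic fundamental lemma of~\cite{POF} uses recorded disturbances. More recently, \cite{TL} obtains closed-loop chance constraints from input/output data, given the autoregressive order, a polytope containing the parameters, and a gain that stabilizes the whole polytope. The Wasserstein certificate of~\cite{UH} needs only one trajectory but again concerns a finite horizon.

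\emph{Identification for Control:}
That a small open-loop error need not give a good closed loop is a classical observation~\cite{Skelton}, known for flexible structures as spillover~\cite{Balas}. It motivated identification in $\Hinf$~\cite{HJN} and control-oriented identification criteria~\cite{Gevers,Hjalmarsson}. Finite-sample results for output feedback likewise pass through an $\Hinf$ error bound~\cite{BMR} or assume a summable impulse response~\cite{SSH}.

\emph{Linear versus Nonlinear Robust Control:}
Against unstructured $\Hinf$ balls, nonlinear and time-varying controllers do not improve robust stability~\cite{KGP,PT}. Adaptation can improve asymptotic performance~\cite{PS}, and it can tolerate a misspecification of small gain~\cite{CGHM}. The uncertainty treated here has unbounded gain, and our bounds hold from the first time step. The closest idea in practice is the automatic notch filter used against acoustic howling~\cite{WM}.

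\emph{Flattening of Spectra:}
When a whole signal is known in advance, truncation can bound its expansion in a frame at a small Euclidean cost, as in Kashin representations~\cite{LV}. We need a causal version. Our construction borrows the idea of moving until a constraint becomes tight from the edge walk of~\cite{LM}, and it uses a log-determinant potential familiar from recursive least squares~\cite{LW}.

Our contributions are as follows:\\
\textbf{Robust performance from prediction error:} One controller reproduces the nominal closed loop, up to $O(\delta\sqrt{\log(1/\delta)})$, on every system within $\Htwo$ distance $\delta$ of the model (Theorem~\ref{thm:main}). To our knowledge this is the first robust performance theorem for $\Htwo$ balls that is uniform in the horizon.\\
\textbf{A causal spectral limiter:} We bound the spectrum of a signal online, with a distortion controlled by its predictable part and with no loss that grows with time (Proposition~\ref{prop:limiter}).\\
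\textbf{Chance constraints in closed loop:} A convex program of the type used in~\cite{CLD} gives cost and conditional value-at-risk (CVaR) guarantees on the true system, and it nearly matches every policy in its class that knows the system (Theorem~\ref{thm:cvar}).\\
\textbf{Lower bounds:} No controller improves the rate by more than $\log\log(1/\delta)$, and no linear controller achieves any such guarantee (Theorems~\ref{thm:rate} and~\ref{thm:linear}).\\
The guarantees are averages over time, valid for every horizon. They concern a modified controller, and we make no claim about the unmodified receding horizon algorithm of~\cite{CLD}.

Section~\ref{sec:prelim} relates the $\Htwo$ error to data, and Section~\ref{sec:limiter} constructs the limiter. Section~\ref{sec:main} contains the closed-loop guarantees and Section~\ref{sec:case} the lower bounds. Section~\ref{sec:conclusion} concludes. The proofs are collected in the Appendix.

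\emph{Notation:} We write $|\cdot|$ for the Euclidean norm, $a_+=\max\{a,0\}$, and $\|X\|_{L_2}=(\E|X|^2)^{1/2}$. For a random signal $x$ and a horizon $H$,
\[
\|x\|_H^2=\frac1H\sum_{t=1}^H\E|x_t|^2 .
\]
A \emph{filter} is a strictly causal convolution $(Gu)_t=\sum_{k\ge1}G_ku_{t-k}$ with $G_k\in\R^{p\times m}$. Its $\Htwo$ norm is $\|G\|_2=(\sum_k\|G_k\|_F^2)^{1/2}$, its induced $\ell_2$ gain is $\|G\|_\infty$, and $G^{[n]}$ is its truncation to lags $k\le n$. The Page matrix $\mathscr P_D(x)$ has as columns the consecutive disjoint windows of $x$ of length $D$. Recorded data carry a hat.

\section{Prediction Error}\label{sec:prelim}

\subsection{Systems and Models}
The unknown linear time-invariant (LTI) system is
\begin{equation}\label{eq:plant}
y=Gu+d ,
\end{equation}
where $G$ is a filter. The disturbance $d$ does not depend on $u$ and collects the effects of process noise, measurement noise and the initial state. A \emph{model} is a known filter $\Gh$ with $\|\Gh\|_\infty<\infty$, and $\Delta=G-\Gh$ is the model error. For an unstable plant, \eqref{eq:plant} describes the loop closed by the controller used during data collection, and $u$ is the signal added to that controller's output.

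\subsection{Measuring the Error}
In an \emph{experiment}, the input $\hat u_t$ is i.i.d.\ $\mathcal N(0,I)$ for $t>-T_0$, zero before, and independent of the disturbance. Outputs are recorded from time $1$ on. The case $T_0=\infty$, with $\|G\|_2<\infty$, describes data taken in steady state. The following facts rest on standard arguments.

\begin{proposition}\longthmtitle{Estimation and Validation}\label{prop:data}
\begin{enumerate}
\item[(i)] Suppose that $\|d_t\|_{L_2}\le\sigma$ for all $t$. Set $\Gh_k=\frac1T\sum_{t=1}^T\hat y_{t+k}\hat u_t^\top$ for $k\le L$, and $\Gh_k=0$ otherwise. Then
\[
\E\|\Delta\|_2^2\le\frac{mL(\sigma^2+2\|G\|_2^2)}{T}+\sum_{k>L}\|G_k\|_F^2 .
\]
\item[(ii)] Let $\Gh$ be fixed before the experiment, and let $\hat r^2=\frac1T\sum_{t=1}^T|\hat y_t-(\Gh\hat u)_t|^2$. For any disturbance, with probability at least $1-\beta$,
\[
\|\Delta^{[T_0]}\|_2\le 2\hat r/\beta .
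\]
\end{enumerate}
\end{proposition}
\smallskip
Part (ii) contains no unknown constant. It remains valid when $\hat y$ is the average of $N$ repetitions with the same input, which is the protocol of~\cite{CLD}. If the disturbances of the repetitions are independent and centred, with $\|d_t\|_{L_2}\le\sigma$, then $\E\hat r^2\le\|\Delta\|_2^2+\sigma^2/N$. Neither part gives a bound on $\|\Delta\|_\infty$.

\section{The Spectral Limiter}\label{sec:limiter}
We first process a scalar segment $v_1,\dots,v_n\in[-1,1]$ whose samples arrive one at a time. Define $a_1,\dots,a_{2n}\in\R^n$ by
\[
(a_j)_s=(2n)^{-1/2}\big(\cos(\pi js/n)+\sin(\pi js/n)\big).
\]
These vectors satisfy $|a_j|\le1$ and $\sum_ja_ja_j^\top=I$.

The algorithm keeps a \emph{plan} $x\in\R^n$, which consists of the outputs already produced and the corrections planned for later times. It also keeps a set $J$ of \emph{free} coordinates and, for each $j$, a \emph{level} $k_j\ge0$ and a \emph{centre} $c_j$. Given a threshold $\rho$, the plan always satisfies
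\begin{equation}\label{eq:slabs}
x\in[-1,1]^n,\qquad |a_j^\top x-c_j|\le3^{-k_j}\rho\quad\text{for all }j .
\end{equation}
Its energy, and half the Hessian of the energy, are
\[
\begin{aligned}
V(x)&=|x|^2+\sum_{j:\,k_j\ge1}9^{k_j}(a_j^\top x-c_j)^2,\\
W&=I+\sum_{j:\,k_j\ge1}9^{k_j}a_ja_j^\top .
\end{aligned}
\]
We write $W_J$ for the principal submatrix indexed by $J$, and $\mathbf e_t$ for a coordinate vector. To \emph{move towards} $x'$ means to carry out three operations:
\begin{enumerate}
\item Replace $x$ by the last point of the line segment from $x$ to $x'$ that satisfies~\eqref{eq:slabs}.
\item \emph{Promote} each $j$ whose constraint is now tight: set $c_j\gets a_j^\top x$ and $k_j\gets k_j+1$.
\item \emph{Freeze} each $s\in J$ with $|x_s|=1$: remove it from $J$.
\end{enumerate}

\begin{algorithm}[h]
\caption{Limiter for one segment}\label{alg:segment}
\begin{algorithmic}[1]
\STATE Set $x=0$, $J=\{1,\dots,n\}$, and $k_j=c_j=0$ for all $j$.
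\FOR{$t=1,\dots,n$}
\IF{$t\in J$}
\STATE Let $b=W_J^{-1}\mathbf e_t$, extended by zero outside $J$.
\STATE Remove $t$ from $J$. Move towards $x+(1-|x_t|)v_tb$.\label{line:input}
\STATE While $x$ is not the minimizer of $V$ among the vectors equal to $x$ outside $J$, move towards that minimizer.\label{line:relax}
\ENDIF
\STATE Output $u_t=x_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Until the first promotion the algorithm returns $u_t=v_t$. Afterwards, the planned corrections offset any further growth at the frequencies that have reached the threshold. A segment of length $n$ requires the solution of $O(n)$ linear systems of size at most $n$.

Now fix a depth $B\ge1$ and an accuracy $\eta\in(0,1]$, and set
\begin{equation}\label{eq:kappa}
\rho=56+8\sqrt{\log(1/\eta)},\qquad \kappa=11\rho\sqrt{mB}.
\end{equation}
The \emph{spectral limiter} acts on a sequence $v_1,v_2,\ldots\in[-1,1]^m$ as follows. Each scalar row of the Page matrix $\mathscr P_B(v)$ is cut into consecutive segments of lengths $1,2,4,\dots$, and each segment is processed by its own copy of Algorithm~\ref{alg:segment}. The resulting map $v\mapsto u$ is causal and deterministic.

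\begin{proposition}\longthmtitle{Spectral Limiter}\label{prop:limiter}
The output satisfies $u_t\in[-1,1]^m$, and the following hold for every $H\ge1$.
\begin{enumerate}
\item[(i)] For every sequence $v$ and every filter $\Delta$,
\[
\frac1H\sum_{t=1}^H|(\Delta u)_t|^2\le\kappa^2\|\Delta^{[H]}\|_2^2 ,
\]
where $u_t=0$ for $t\le0$.
\item[(ii)] If $v$ is adapted to a filtration $(\F_t)$ and $\mu_t=\E[v_t\mid\F_{t-B}]$, then
\[
\|u-v\|_H\le23\|\mu\|_H+\sqrt m\,\eta .
\]
\end{enumerate}
\end{proposition}
\smallskip
Part (i) mirrors persistency of excitation: it bounds the excitation from above. An amplitude bound alone would give a constant of order $\sqrt H$ in place of $\kappa$. Part (ii) says that, apart from the term in $\eta$, only the predictable part of $v$ has to be paid for.

\section{Robust Closed-Loop Control}\label{sec:main}

\subsection{Problem Setup}
Control starts at time $1$, so $u_t=0$ for $t\le0$. The controller computes the residual
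\[
e=y-\Gh u=d+\Delta u .
\]
A \emph{nominal policy} is a causal map $\pi$ from residuals to sequences in $[-1,1]^m$. This is the internal model form~\cite{GM}, and it loses no generality: any output feedback law $\mathcal C$ with values in the box defines $v=\pi(e)$ through the recursion $v=\mathcal C(\Gh v+e)$. If the model were exact, the trajectory would be
\[
u^\circ=\pi(d),\qquad y^\circ=\Gh u^\circ+d .
\]

Two numbers describe the nominal design. The first is a gain $\gamma$ such that, for all $H$ and all $e,e'$ that agree for $t\le0$,
\begin{equation}\label{eq:gain}
\sum_{t=1}^H|\pi(e)_t-\pi(e')_t|^2\le\gamma^2\sum_{t=1}^H|e_t-e'_t|^2 .
\end{equation}
The second measures how well the nominal input can be predicted $B$ steps ahead. For a filtration $(\F_t)$ to which $d$ is adapted, let
\[
\theta=\sup_{t\ge1}\big\|\E[u_t^\circ\mid\F_{t-B}]\big\|_{L_2}.
\]
We call the nominal input \emph{broadband} when $\theta$ is small. If $u^\circ$ is centred and depends on finitely many past values of an i.i.d.\ noise, then $\theta=0$ for a suitable $B$. If it is any centred, stationary, causal function of an i.i.d.\ noise, then $\theta\to0$ as $B\to\infty$.

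\noindent\underline{\textbf{Limited Controller} (online):} At time $t$, compute $e_t$ and $v_t=\pi(e)_t$, pass $v_t$ through the spectral limiter, and apply its output $u_t$.

\subsection{Main Result}
\begin{theorem}\longthmtitle{Robust Performance from Prediction Error}\label{thm:main}
Apply the limited controller to~\eqref{eq:plant}. For every filter $G$, every $H\ge1$ and every $\delta\ge\|(G-\Gh)^{[H]}\|_2$, the input stays in $[-1,1]^m$ and
\[
\begin{aligned}
\|u-u^\circ\|_H&\le24\gamma\kappa\delta+23\theta+\sqrt m\,\eta,\\
\|y-y^\circ\|_H&\le\kappa\delta+\|\Gh\|_\infty\|u-u^\circ\|_H .
\end{aligned}
\]
\end{theorem}
\smallskip
With $\theta=0$ and $\eta=\delta\le1/2$, both errors are $O(\delta\sqrt{\log(1/\delta)})$. The product $\gamma\|\Delta\|_\infty$ plays no role. The system may be infinite-dimensional and need not be bounded-input bounded-output stable. The disturbance need not be stationary or have moments, and the controller does not have to know $\delta$.

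By Proposition~\ref{prop:data}(ii), with probability at least $1-\beta$ one may take $\delta=2\hat r/\beta$ simultaneously for all $H\le T_0$. A finite window of steady-state data thus bounds the effect of the model error over all horizons, with no prior bound on the system.

\begin{remark}
The proof needs only that $e-d$ is adapted and small. If the output contains a further adapted term $n$, such as the effect of a nonlinearity, the theorem holds with $\kappa\delta+\|n\|_H$ in place of $\kappa\delta$. A fixed feedforward input $\bar u$ is covered by $n=\Delta\bar u$, the prediction error on $\bar u$.
\end{remark}
\begin{remark}
Some condition on $\theta$ is necessary. Let $\Gh$ be the unit delay, $d\equiv1/2$ and $u^\circ\equiv-1/2$, so that $y_t^\circ=0$ for $t\ge2$. The error with $\Delta_k=-1/n$ for $k\le n$ has $\Htwo$ norm $n^{-1/2}$ and cancels the static gain. The time average of $y$ then tends to $1/2$ for every bounded input.
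\end{remark}

\subsection{Chance Constraints in Closed Loop}
We now design the nominal policy from data. Let $\Gh$ have lags at most $L$, set $\Gamma=1+\|\Gh\|_\infty$, and let $\delta$ be a bound on $\|G-\Gh\|_2$, obtained for example from Proposition~\ref{prop:data}.

Let $d_t$ be a fixed, unknown function of $(w_t,w_{t-1},\dots)$, where $w$ is i.i.d.\ with an unknown law. For some $\ell\ge1$, put $d'_t=\E[d_t\mid w_{t-\ell+1},\dots,w_t]$ and assume that
\[
\|d_t\|_{L_2}\le\sigma,\qquad\|d_t-d'_t\|_{L_2}\le\tau .
\]
Fix a $1$-Lipschitz feature map $\varphi\colon\R^{p\ell}\to[-1,1]^q$, and write $\varphi_t(e)=\varphi(e_{t-\ell+1},\dots,e_t)$. We use the policies $\pi(e)_t=\Theta\varphi_t(e)$, where $\Theta$ belongs to the set $\mathcal K$ of $m\times q$ matrices whose rows have $1$-norm at most one. Saturated disturbance feedback~\cite{HCL} is an example. For $t>L$, the nominal pair $(u_t^\circ,y_t^\circ)$ is
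\[
z_t(\Theta,d)=\Big(\Theta\varphi_t(d),\ d_t+\sum_{k=1}^L\Gh_k\Theta\varphi_{t-k}(d)\Big).
\]
Let the cost $f$ and the constraint $h$ be convex $1$-Lipschitz functions on $\R^{m+p}$, and let $\alpha\in(0,1/2]$. Recall that $\CVaR(X)=\inf_s\{s+\alpha^{-1}\E(X-s)_+\}$, and that $\CVaR(X)\le0$ implies $\Prob(X>0)\le\alpha$.

\noindent\underline{\textbf{Data Collection} (offline):} In a separate, independent run with zero input, record $\hat d_1,\dots,\hat d_T$. Let $D=L+2\ell$ and $N=\lfloor T/D\rfloor\ge1$. The scenario $\hat z^{(i)}(\Theta)=z_{iD}(\Theta,\hat d)$ is computed from the $i$-th column of $\mathscr P_D(\hat d)$ and is affine in $\Theta$.

\noindent\underline{\textbf{Distributionally Robust Design} (offline):} With $R=2(|h(0)|+\sigma+\sqrt m\,\Gamma)$, solve the convex program
\begin{equation}\label{eq:program}
\begin{aligned}
\widehat J=\min_{\Theta,\,s}\quad&\epsilon+\frac1N\sum_{i=1}^Nf(\hat z^{(i)}(\Theta))\\
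\text{s.t.}\quad&\epsilon+\alpha s+\frac1N\sum_{i=1}^N\big(h(\hat z^{(i)}(\Theta))-s\big)_+\le0,\\
&\Big|\frac1N\sum_{i=1}^N\Theta\varphi_{iD}(\hat d)\Big|\le\epsilon_0,\\
&\Theta\in\mathcal K,\quad -R\le s\le0 .
\end{aligned}
\end{equation}
As in~\cite{CLD,MEK}, the terms $\epsilon$ bound the worst case over a Wasserstein ball of radius $\epsilon$ around the scenarios. The second constraint keeps the policy nearly centred.

\begin{theorem}\longthmtitle{Closed-Loop Cost and Chance Constraint}\label{thm:cvar}
There is a constant $C$, depending only on $m,q,\sigma$ and $|h(0)|$, with the following property. Let $\beta\in(0,1)$ and
\[
\epsilon_0=\frac C\beta\Big(\frac1{\sqrt N}+\sqrt\ell\,\tau\Big),\qquad
\epsilon=C\Gamma\big(\epsilon_0+\ell\delta\sqrt{\log2N}\big).
\]
With probability at least $1-\beta$ over $\hat d$, both statements below hold for every $G$ with $\|G-\Gh\|_2\le\delta$.
\begin{enumerate}
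\item[(i)] Run the limited controller with an optimizer of~\eqref{eq:program}, $B=2\ell$ and $\eta=(2N)^{-1/2}$. For any $H\ge2L$, let $z=(u_t,y_t)$ with $t$ uniform on $\{L+1,\dots,H\}$. Then
\[
\E f(z)\le\widehat J,\qquad\CVaR(h(z))\le0 .
\]
\item[(ii)] Suppose that $D\tau^2\le1$. Let $\Theta\in\mathcal K$ satisfy $\E\Theta\varphi_t(d)=0$. Let $z^\star$ be the input/output pair of the true system, at any time $t\ge D$, under the input $\Theta\varphi_t(d)$. If $\CVaR(h(z^\star))\le-3\epsilon/\alpha$, then~\eqref{eq:program} is feasible and $\widehat J\le\E f(z^\star)+3\epsilon$.
\end{enumerate}
\end{theorem}
\smallskip
The policy in (ii) is one that a controller knowing $G$ could implement. The radius $\epsilon$ depends neither on the operating time $H$ nor on any gain of the true system. Part (i) bounds the expected frequency of violations, a criterion also used in~\cite{KGOJ}.

\section{A Scalar Case Study: Lower Bounds}\label{sec:case}
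Let $S$ be the unit delay and $F=I-\frac12S$. Let $w_1,w_2,\dots$ be i.i.d.\ $\mathcal N(0,1)$, with $w_t=0$ for $t\le0$. Consider
\begin{equation}\label{eq:example}
\Gh=S,\qquad d=Fw,\qquad\pi(e)_t=\psi\big((F^{-1}e)_t\big),
\end{equation}
where $\psi(x)$ is $x/2$ clipped to $[-1,1]$. This is the saturated minimum variance controller. On the model it lowers the output variance from $1.25$ to less than $1.01$. We have $\gamma=1$ and $u_t^\circ=\psi(w_t)$, so $\theta=0$ for $B=1$. Theorem~\ref{thm:main} therefore gives an error $O(\delta\sqrt{\log(1/\delta)})$.

\begin{theorem}\longthmtitle{Optimality of the Rate}\label{thm:rate}
There are $c,\delta_0>0$ such that the following holds in~\eqref{eq:example}. For every $\delta\in(0,\delta_0)$ and every causal, possibly randomized, controller with values in $[-1,1]$, there are a horizon $H$ and a system $G$ with finite impulse response such that $\|G-\Gh\|_2\le\delta$ and
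\[
\|u-u^\circ\|_H+\|y-y^\circ\|_H\ge c\,\delta\,\frac{\sqrt{\log(1/\delta)}}{\log\log(1/\delta)} .
\]
\end{theorem}

\begin{theorem}\longthmtitle{Failure of Linear Feedback}\label{thm:linear}
Let $\delta\in(0,1]$, $\zeta>0$ and $H\ge1$. Consider any causal linear controller, time-varying and of any order, that achieves $\|y\|_H^2\le\|d\|_H^2-\zeta$ on the model in~\eqref{eq:example}. Then there is a stable system $G$ of order at most three, with $\|G-\Gh\|_2\le\delta$, on which
\[
\|u\|_H+\|y\|_H\ge\frac1{6H}\exp\big(\zeta\delta\sqrt H/3\big).
\]
\end{theorem}
\smallskip
Thus a linear controller whose response is bounded over an $\Htwo$ ball, uniformly in $H$, has no asymptotic attenuation, however small the ball. This covers unconstrained DeePC with quadratic costs and regularizers, which is a linear controller. In contrast with $\Hinf$ balls~\cite{KGP,PT}, nonlinear feedback has an unbounded advantage.

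\section{Conclusion}\label{sec:conclusion}
We showed that the prediction error of an LTI model under white excitation certifies closed-loop performance and time-averaged chance constraints over all horizons. The controller must be nonlinear, and the rate is optimal up to an iterated logarithm. The result is theoretical: the constants are large, and we report no simulations. The memory of the limiter also grows with time, and we do not know whether bounded memory can suffice. Guarantees at each individual time and strongly nonlinear model errors remain open.

\appendix
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{lemma}{0}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:data}]
(i) For $k\le L$, the $(i,j)$ entry of $\Gh_k$ is the sum of two terms. The first is $\frac1T\sum_td_{t+k,i}\hat u_{t,j}$, with second moment $T^{-2}\sum_t\E d_{t+k,i}^2$. The second is a quadratic form in $\hat u$ with mean $(G_k)_{ij}$. Its coefficient matrix has squared Frobenius norm at most $\|G^{(i)}\|_2^2/T$, where $G^{(i)}$ is the $i$-th row of $G$, and its variance is at most twice that. The first term is odd in $\hat u$ and the second is even, so they are uncorrelated. Summing over $i,j,k$ gives the claim.

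(ii) Let $\delta=\|\Delta^{[T_0]}\|_2>0$, and condition on the disturbance. Then $\hat r=|X+b|$, where $b$ is fixed and $X$ is a centred Gaussian vector whose covariance has eigenvalues $\lambda_i$ with $\sum_i\lambda_i\ge\delta^2$. For $x=\beta^2\delta^2/4$,
\[
\begin{aligned}
\Prob(\hat r^2\le x)&\le2\,\E\exp\big(-|X+b|^2/(2x)\big)\\
&\le2\prod_i(1+\lambda_i/x)^{-1/2}\le2\sqrt x/\delta=\beta .
\end{aligned}
\]
\end{IEEEproof}

The limiter is analysed through two lemmas.

\begin{lemma}\label{lem:spectrum}
For $x\in\R^n$,
\[
\sup_\omega\Big|\sum_sx_se^{-\mathrm i\omega s}\Big|\le2\sqrt n\,\max_j|a_j^\top x| .
\]
\end{lemma}
\begin{IEEEproof}
Let $M=\max_j|a_j^\top x|$, with indices taken modulo $2n$. At $\omega=\pi j/n$, the squared modulus of the sum equals $n((a_j^\top x)^2+(a_{-j}^\top x)^2)\le2nM^2$. Convolution of $x$ with a sequence supported on $n$ consecutive times is a cyclic convolution of length $2n$, so it has gain at most $\sqrt{2n}\,M$. Split a general sequence into such blocks. At most two of the resulting outputs overlap at any time, so the $\ell_2$ gain of convolution with $x$ is at most $2\sqrt n\,M$. This gain is the supremum in the statement.
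\end{IEEEproof}

\begin{lemma}\longthmtitle{One Segment}\label{lem:segment}
Let $\rho\ge56$. Algorithm~\ref{alg:segment} makes $O(n)$ moves, and $\max_j|a_j^\top x|\le3\rho/2$ throughout. If $v$ is adapted to $(\F_t)$ and $\mu_t=\E[v_t\mid\F_{t-1}]$, then
\[
\E|u-v|^2\le495\,\E|\mu|^2+1920\,n\,e^{-\rho^2/32}.
\]
\end{lemma}
\begin{IEEEproof}
Let $K=\sum_jk_j$ be the number of promotions, and let $K_0$ be the number of $j$ with $k_j\ge1$. Let $\bar x_t$ be the value of $x_t$ at the start of step $t$. If $t$ is free, put $\lambda_t=(W_J^{-1})_{tt}\in(0,1]$, and write the displacement in line~\ref{line:input} as $s_tb$. If $t$ is frozen, put $\lambda_t=1$ and $s_t=0$. In both cases
\begin{equation}\label{eq:output}
u_t=\bar x_t+\lambda_ts_t=\bar x_t+g_tv_t-r_t,\quad g_t=\lambda_t(1-|\bar x_t|),
\end{equation}
where $r_t$ is the shortfall of the move and $|r_t|\le1-|\bar x_t|$. The numbers $\bar x_t$ and $g_t$ depend only on $v_1,\dots,v_{t-1}$.

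The constraint $|x_t|\le1$ never stops the move in line~\ref{line:input}. Hence $r_t\ne0$ only if that move causes a promotion or a freezing. Every frozen $s$ has $|\bar x_s|=1$, so $r$ has at most $K+|\bar x|^2$ nonzero entries. Since $|\bar x_tr_t|\le1/4$,
\begin{equation}\label{eq:short}
|r|^2\le K+|\bar x|^2,\qquad2\sum_t\bar x_tr_t\le\tfrac12(K+|\bar x|^2).
\end{equation}

\emph{Step 1: invariants.} At the first promotion of $j$ we have $|a_j^\top x|=\rho$. Afterwards $a_j^\top x$ changes by at most $\sum_{k\ge1}3^{-k}\rho=\rho/2$. Hence $|a_j^\top x|\le3\rho/2$ always, and
\begin{equation}\label{eq:large}
k_j\ge1\quad\Longrightarrow\quad|a_j^\top x|\ge\rho/2 .
\end{equation}
At the start of each step, the gradient of $V$ vanishes on $J$. The displacement in line~\ref{line:input} therefore raises $V$ by exactly $s_t^2b^\top Wb=\lambda_ts_t^2\le1$. The displacements in line~\ref{line:relax} do not raise $V$. A promotion leaves $V$ unchanged if it starts from level $0$, and it lowers $V$ by $\rho^2$ otherwise. Thus at all times
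\begin{equation}\label{eq:energy}
|x|^2+\rho^2(K-K_0)\le\sum_t\lambda_ts_t^2\le n ,
\end{equation}
where the sum runs over the steps made so far. In particular $K\le3n$. Each move in line~\ref{line:relax} either ends its loop or causes a promotion or a freezing, so there are $O(n)$ moves. From now on $K$, $K_0$ and $W$ denote the final values, and the final plan is $x=u$.

\emph{Step 2: a determinant bound.} Let $P$ be the set of indices that are never frozen, and let $P_t=P\cap[t,n]$. For $t\in P$, the number $1/\lambda_t$ is the minimum of $\xi^\top W'\xi$ over vectors $\xi$ with $\xi_t=1$ supported on $J'$, where $W'$ and $J'$ are the values at the start of step $t$. Since $W'\preceq W$ and $J'\supseteq P_t$, the Schur complement formula gives
\[
1/\lambda_t\le\det W_{P_t}/\det W_{P_{t+1}} .
\]
The product over $t\in P$ telescopes to $\det W_P$. Adding $9^kaa^\top$ with $|a|\le1$ to a matrix $\succeq I$ multiplies its determinant by at most $1+9^k\le10^k$. Hence $\det W_P\le10^K$, and
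\begin{equation}\label{eq:det}
\sum_t(1-\lambda_t)\le\sum_t\log(1/\lambda_t)\le K\log10 .
\end{equation}

\emph{Step 3: the size of the corrections.} Substituting~\eqref{eq:output} into~\eqref{eq:energy} gives
\[
|\bar x|^2+\rho^2(K-K_0)\le\sum_t\lambda_t(1-\lambda_t)s_t^2-2\sum_t\bar x_t(g_tv_t-r_t).
\]
By~\eqref{eq:short}, \eqref{eq:det} and $\log10+\frac12<3$,
\[
\tfrac12|\bar x|^2+\rho^2(K-K_0)\le3K-2\sum_t\bar x_tg_tv_t .
\]
Put $X=\E|\bar x|^2$ and $U=\E|\mu|^2$. The expectation of the last sum does not change if $v_t$ is replaced by $\mu_t$, and $2|\bar x_tg_t\mu_t|\le\frac14\bar x_t^2+4\mu_t^2$. Using $\rho^2\ge4$ and $K\ge K_0$, we obtain
\begin{equation}\label{eq:first}
\tfrac14X+\E K\le4U+4\,\E K_0 .
\end{equation}

\emph{Step 4: counting promoted constraints.} Let $z_t=g_t(v_t-\mu_t)$. This is a martingale difference whose conditional range has length at most $2$. By the Azuma--Hoeffding inequality, the expected number of $j$ with $|a_j^\top z|>\rho/4$ is at most $Z=4ne^{-\rho^2/32}$. By~\eqref{eq:large}, every other promoted $j$ has $|a_j^\top(u-z)|\ge\rho/4$. Since $\sum_ja_ja_j^\top=I$, there are at most $16|u-z|^2/\rho^2$ such $j$. Now $u_t-z_t=\bar x_t+g_t\mu_t-r_t$, so~\eqref{eq:short} yields
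\[
\E K_0\le Z+\frac{48}{\rho^2}(2X+U+\E K).
\]
We have $192/\rho^2\le1/16$. Substitution in~\eqref{eq:first} therefore gives
\begin{equation}\label{eq:second}
X+\E K\le33U+32Z .
\end{equation}

Finally, \eqref{eq:output} gives $|u_t-v_t|\le2|\bar x_t|+(1-\lambda_t)+|r_t|$. By~\eqref{eq:short} and~\eqref{eq:det}, $|u-v|^2\le15(|\bar x|^2+K)$. Together with~\eqref{eq:second}, this proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:limiter}]
Fix $H$. For $b=1,\dots,B$, let $n_b$ be the number of times in $[1,H]$ congruent to $b$ modulo $B$, so that $\sum_bn_b=H$. In a row with residue $b$, the segments that have started have the lengths $2^l\le n_b$.

(i) Form $\tilde u$ by placing the current plan of each started segment at its times, with zeros elsewhere. Then $\tilde u_t=u_t$ for $t\le H$. Shifting a sequence, or spacing its samples $B$ apart, does not change the supremum of its Fourier transform. By Lemmas~\ref{lem:spectrum} and~\ref{lem:segment}, the transform of each of the $m$ channels of $\tilde u$ is bounded by
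\[
\sum_{b=1}^B\ \sum_{l:\,2^l\le n_b}3\rho\,2^{l/2}\le11\rho\sum_{b=1}^B\sqrt{n_b}\le11\rho\sqrt{BH}.
\]
The transform of $\tilde u$ thus has Euclidean norm at most $\kappa\sqrt H$ at every frequency. By causality, $(\Delta u)_t=(\Delta^{[H]}\tilde u)_t$ for $t\le H$. Parseval's identity gives (i).

(ii) Replace $v_t$ by zero for $t>H$, which does not affect the outputs up to time $H$. Consecutive samples of a segment are $B$ steps apart, so Lemma~\ref{lem:segment} applies to each started segment with the conditional means $\E[v_t\mid\F_{t-B}]$. These segments have total length at most $2mH$. Summing over them gives
\[
\|u-v\|_H^2\le495\|\mu\|_H^2+3840\,m\,e^{-\rho^2/32}.
\]
By~\eqref{eq:kappa}, $\rho^2/32\ge98+2\log(1/\eta)$, and (ii) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Since $G$ and $\Gh$ are strictly causal, the loop is well defined and all signals are adapted. Proposition~\ref{prop:limiter}(i) holds for every $v$, whatever feedback produced it. Hence $\|e-d\|_H=\|\Delta u\|_H\le\kappa\delta$, and~\eqref{eq:gain} gives $\|v-u^\circ\|_H\le\gamma\kappa\delta$.

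Conditional expectation is a contraction in $L_2$, so $\|\mu\|_H\le\theta+\gamma\kappa\delta$. Proposition~\ref{prop:limiter}(ii) and the triangle inequality give the first bound. The second follows from $y-y^\circ=\Gh(u-u^\circ)+\Delta u$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cvar}]
Below, $C'$ denotes constants depending only on $m,q,\sigma$ and $|h(0)|$.

\emph{Uniform convergence.} We have $\|\Theta\|_F\le\sqrt m$ on $\mathcal K$, and $\|\varphi_t(d)-\varphi_t(d')\|_{L_2}\le\sqrt\ell\,\tau$. Write $z_t(\Theta,d)=(0,d_t)+M_t(d)\Theta$, where $M_t(d)$ is a random linear map on $\R^{m\times q}$. Filtering a stationary sequence by $\Gh$ multiplies its $L_2$ norm by at most $\|\Gh\|_\infty$. Applying this to each coordinate of $\Theta$ gives
\[
\E\|M_t(d')\|_F^2\le mq\Gamma^2,\quad\E\|M_t(d)-M_t(d')\|_F^2\le m\Gamma^2\ell\tau^2 .
\]
Consequently
\begin{equation}\label{eq:approx}
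\Big\|\sup_{\Theta\in\mathcal K}|z_t(\Theta,d)-z_t(\Theta,d')|\Big\|_{L_2}\le2m\Gamma\sqrt\ell\,\tau .
\end{equation}
The function $z_t(\cdot,d')$ depends only on $w_{t-D+1},\dots,w_t$. The approximate scenarios $z_{iD}(\cdot,\hat d')$ are therefore i.i.d.

We use the vector contraction inequality~\cite{Maurer}. For $1$-Lipschitz functions $\chi_i$ and vector-valued maps $\phi_i$, it states that
\[
\E\sup_x\sum_i\varepsilon_i\chi_i(\phi_i(x))\le\sqrt2\,\E\sup_x\sum_i\langle\boldsymbol\varepsilon_i,\phi_i(x)\rangle ,
\]
where $\varepsilon_i$ and the entries of $\boldsymbol\varepsilon_i$ are independent random signs. Let $\chi$ be $f$ or $(h-s)_+$. At $(\Theta,s)=(0,0)$, the variable $\chi(z_t(\Theta,d'))$ has variance at most $\sigma^2$. Subtract this variable, symmetrize, and apply the inequality in the arguments $(z,s)$. The expected uniform deviation of the sample mean for the approximate scenarios is then at most $C'(\sigma+m\sqrt q\,\Gamma+R)/\sqrt N\le C'\Gamma/\sqrt N$. The sample mean of the features has expected error at most $\sqrt{q/N}+2\sqrt\ell\,\tau$.

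By~\eqref{eq:approx} and Markov's inequality, for large $C$ the following holds with probability at least $1-\beta$, for all $\Theta\in\mathcal K$ and $s\in[-R,0]$:
\begin{equation}\label{eq:event}
\begin{aligned}
\Big|\frac1N\sum_i\chi(\hat z^{(i)}(\Theta))-\E\chi(z_t(\Theta,d))\Big|&\le\Gamma\epsilon_0,\\
\Big|\frac1N\sum_i\Theta\varphi_{iD}(\hat d)-\E\Theta\varphi_t(d)\Big|&\le\epsilon_0 .
\end{aligned}
\end{equation}
Fix a record for which~\eqref{eq:event} holds.

(i) The policy satisfies~\eqref{eq:gain} with $\gamma=\sqrt{m\ell}$. Let $\F_t$ be generated by $(w_s)_{s\le t}$. Since $\varphi_t(d')$ is independent of $\F_{t-2\ell}$,
\[
\theta\le|\E\Theta\varphi_t(d)|+2\sqrt{m\ell}\,\tau\le3\epsilon_0 .
\]
Theorem~\ref{thm:main} and $H\ge2L$ give, at the uniformly chosen time $t$,
\[
\E|z-z_t(\Theta,d)|\le C'\Gamma\big(\epsilon_0+\ell\delta\sqrt{\log2N}\big)\le\epsilon-\Gamma\epsilon_0 .
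\]
With~\eqref{eq:event} and the Lipschitz property, this yields $\E f(z)\le\widehat J$ and $\alpha s+\E(h(z)-s)_+\le0$.

(ii) Write $u_t=\Theta\varphi_t(d)$ and $z_t=z_t(\Theta,d)$, so that $z^\star=z_t+(0,\sum_{k<t}\Delta_ku_{t-k})$. Let $\mathcal G$ be generated by $w_{t-D+1},\dots,w_t$. The terms with $k\ge D$ are centred and independent of $\mathcal G$, so their conditional mean is zero.

For the remaining terms, let $u'_t$ be $\Theta\varphi_t(d')$ minus its mean. Then $\|u_t-u'_t\|_{L_2}\le\sqrt{m\ell}\,\tau$, and the $u'_t$ in one residue class modulo $2\ell$ are independent. Hence
\[
\Big\|\sum_{k<D}\Delta_ku_{t-k}\Big\|_{L_2}\le\sqrt{2m\ell}\,\delta+\sqrt{Dm\ell}\,\tau\delta\le3\sqrt{m\ell}\,\delta .
\]
Together with~\eqref{eq:approx}, this gives $\|\E[z^\star\mid\mathcal G]-z_t\|_{L_2}\le\epsilon$. By Jensen's inequality, $\E\chi(z_t)\le\E\chi(z^\star)+\epsilon$ for every convex $1$-Lipschitz $\chi$.

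Choose $s$ attaining the infimum in $\CVaR(h(z^\star))$. Then $\alpha s+\E(h(z_t)-s)_+\le-2\epsilon$. This forces $s\le0$ and $(1-\alpha)s\ge\E h(z_t)\ge-R/2$, so $s\in[-R,0]$. By~\eqref{eq:event}, the pair $(\Theta,s)$ is feasible and has objective value at most $\E f(z^\star)+3\epsilon$.
\end{IEEEproof}

Both lower bounds use systems $G=S+F\Lambda$, where $\Lambda$ is a scalar filter. For these, $\|G-\Gh\|_2\le\frac32\|\Lambda\|_2$ and
\begin{equation}\label{eq:xi}
y=Su+F\xi,\qquad\xi=w+a,\qquad a=\Lambda u .
\end{equation}
Observing $y$ is equivalent to observing $\xi$, and $F^{-1}$ has gain $2$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
The idea is that a hidden mode must be counteracted before its frequency can be identified. Put $\psi_1=\E\psi'(w_1)>0$ and
\[
H=\Big\lceil\Big(\frac{4\log\log(1/\delta)}{\psi_1\delta}\Big)^2\Big\rceil,\quad
\lambda=\frac{\delta}{2\sqrt H},\quad\nu=\frac{\psi_1\lambda}2 .
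\]
As $\delta\to0$, $K=\nu H=\log\log(1/\delta)+o(1)$. Let $\Omega$ be the set of multiples of $2\pi/H$ in $[\pi/4,3\pi/4]$, which has at least $H/5$ elements. For $\omega\in\Omega$, take $\Lambda_k=\lambda\cos\omega k$ for $k\le H$ and $\Lambda_k=0$ otherwise. Then $\|G-\Gh\|_2\le\delta$.

Let $\Prob_\omega$ be the law of $\xi_1,\dots,\xi_H$ and of the controller's random seed, and let $\Prob_0$ be that law for $\Lambda=0$. Define
\[
\mathcal E=H\max_{\omega\in\Omega}\big(\|u-u^\circ\|_H+\|y-y^\circ\|_H\big)^2 .
\]
It suffices to prove $\mathcal E\ge c'\log H$ for an absolute $c'>0$, so we may assume $\mathcal E\le\log H$. All sums below run over $t\le H$.

Since $Fa=y-y^\circ-S(u-u^\circ)$, we have $\E\sum a_t^2\le4\mathcal E$. The correction $c_t=u_t-\psi(\xi_t)$ is a function of the observations. It satisfies $|c_t|\le|u_t-u_t^\circ|+|a_t|/2$, so $\E\sum c_t^2\le4\mathcal E$.

Write $u_t=\psi(w_t)+\psi_1a_t+n_t+c_t$, which defines $n_t$. Here $a_t$ is predictable and $|n_t|\le|a_t|$. The conditional mean of $n_t$ is $O(a_t^2)$, because $a\mapsto\E\psi(w_1+a)$ has a bounded second derivative. Let $Z_t=\sum_{s\le t}e^{-\mathrm i\omega s}u_s$. Then $a_t=\frac\lambda2(e^{\mathrm i\omega t}Z_{t-1}+e^{-\mathrm i\omega t}\overline{Z}_{t-1})$. With $\phi_t=(1+\nu)^{-t}$, summing the increments of $\phi_tZ_t$ gives
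\begin{equation}\label{eq:mode}
\begin{aligned}
\phi_HZ_H={}&\sum\phi_te^{-\mathrm i\omega t}\big(\psi(w_t)+c_t+n_t\big)\\
&+\nu\sum\phi_te^{-2\mathrm i\omega t}\,\overline{Z}_{t-1}.
\end{aligned}
\end{equation}
Three terms in~\eqref{eq:mode} have expected modulus $o(\nu^{-1/2})$, uniformly in $\omega$, where $\nu^{-1/2}=\sqrt{H/K}$:
\begin{itemize}
\item The left side. Indeed, $\E|Z_H|\le\sqrt H(1+\sqrt{\mathcal E})$ and $\phi_H=O(1/\log(1/\delta))$.
\item The term containing $n_t$. Splitting $n_t$ into its conditional mean and a martingale difference gives the bound $O(\mathcal E+\sqrt{\mathcal E})$.
\item The last sum. The partial sums of $e^{-2\mathrm i\omega t}$ are at most $\sqrt2$, and the increments of $\phi_t\overline Z_{t-1}$ are at most $1+K$. Summation by parts gives the bound $O(K^2)$.
\end{itemize}
On the other hand, $Y=\sum\phi_te^{-\mathrm i\omega t}\psi(w_t)$ is a sum of independent, centred, bounded terms. Its second moment is of order $1/\nu$, and $\E|Y|^4\le4(\E|Y|^2)^2$ for small $\delta$. By the Paley--Zygmund inequality, $|Y|\ge2c_0\nu^{-1/2}$ with probability at least $2c_0$, for an absolute $c_0>0$.

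It follows from~\eqref{eq:mode} that, with $\Prob_\omega$-probability at least $2c_0-o(1)$, the true frequency $\omega$ lies in the list
\[
\mathcal L=\Big\{\omega'\in\Omega:\ \Big|\sum\phi_te^{-\mathrm i\omega't}c_t\Big|\ge c_0\nu^{-1/2}\Big\}.
\]
By Parseval's identity, $|\mathcal L|\le K\sum c_t^2/c_0^2$. Hence $|\mathcal L|\le\sqrt H$ with probability $1-o(1)$. The events $A_\omega=\{\omega\in\mathcal L,\ |\mathcal L|\le\sqrt H\}$ depend only on the observations, and they satisfy $\Prob_\omega(A_\omega)\ge c_0$ and $\sum_\omega\Prob_0(A_\omega)\le\sqrt H$. Some $\omega$ therefore has $\Prob_0(A_\omega)\le5/\sqrt H$. The chain rule and the data processing inequality for relative entropy give
\[
2\mathcal E\ge\tfrac12\E\sum a_t^2=\mathrm{KL}(\Prob_\omega\|\Prob_0)\ge c_0\log(\sqrt H/5)-\log2 ,
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
Regard all operators as $H\times H$ lower triangular matrices. If the controller is $u=\mathcal Cy$, then~\eqref{eq:xi} gives $u=Q\xi$ with $Q=(I-\mathcal CS)^{-1}\mathcal CF$, whatever $\Lambda$ is. Let $q_t=Q_{tt}$.

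On the model, the coefficients of $w_t$ and $w_{t-1}$ in $y_t$ are $1$ and $q_{t-1}-\frac12$. The hypothesis therefore implies
\begin{equation}\label{eq:diag}
\sum_{t<H}(q_t-q_t^2)\ge\zeta H .
\end{equation}
By the Cauchy--Schwarz inequality, it follows that $\sum_{t<H}q_t^2\le H$.

Take $\Lambda_k=2\lambda r^k\cos\omega k$ with $\lambda=\delta/(3\sqrt H)$ and $r=e^{-1/H}$. Then $G$ is stable, has order at most three, and satisfies $\|G-\Gh\|_2\le\frac32\lambda\sqrt{2H}\le\delta$. In closed loop, $\xi=Xw$ with $X=(I-\Lambda Q)^{-1}$.

Put $z=e^{\mathrm i\omega}$. Conjugation by $\mathrm{diag}(z^t)$ multiplies the $(t,s)$ entry of a matrix by $z^{t-s}$. It turns $\Lambda_k$ into $\lambda r^k(1+z^{2k})$, and it turns $Q$ into a polynomial in $z$ with constant term $\mathrm{diag}(q_t)$. The Neumann series for $X$ is finite, so $z^{H-s}X_{Hs}$ is a polynomial in $z$. Its constant term is $X^0_H=1$ for $s=H$, and
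\[
X^0_s=r^{H-s}\lambda q_s\prod_{s<t<H}(1+\lambda q_t)\qquad\text{for }s<H .
\]
The average of $X_{Hs}^2$ over $\omega\in[0,2\pi]$ is at least $(X_s^0)^2$. Moreover, $\sum_sr^{s-H}X_s^0$ telescopes to $\prod_{t<H}(1+\lambda q_t)$. By the Cauchy--Schwarz inequality, some $\omega$ satisfies
\[
\E\xi_H^2=\sum_sX_{Hs}^2\ge\frac1{e^2H}\prod_{t<H}(1+\lambda q_t)^2 .
\]
Since $|\lambda q_t|\le1/3$ and $\lambda\le1$, we have $\log(1+\lambda q_t)\ge\lambda(q_t-q_t^2)$. By~\eqref{eq:diag}, $\|\xi\|_H\ge(eH)^{-1}\exp(\zeta\delta\sqrt H/3)$. Finally, \eqref{eq:xi} gives $\|\xi\|_H\le2(\|u\|_H+\|y\|_H)$.
\end{IEEEproof}

\end{document}
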